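\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{The smooth closures of $Sp_{2n}$-orbits in the flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct all smooth closures of $Sp_{2n}$-orbits in the flag variety for $SL_{2n}$ and show that each is an iterated projective bundle over a variety of isotropic flags. We compute their integral cohomology rings and the generating function that counts them.
\end{abstract}
\maketitle

\section{Introduction}
Smooth Schubert varieties in type $A$ are recognized by pattern avoidance \cite{LS90}, and much more is known about them. They are iterated Grassmann bundles \cite{R87,W89}, their cohomology rings have simple presentations \cite{GR02}, and Haiman counted them (see \cite{BB07}). The same three problems arise for closures of orbits of a symmetric subgroup $K$ in the flag variety. For the real forms $U(p,q)$, $Sp(p,q)$, and $SO^*(2n)$, the smooth closures are known to fiber over smaller flag varieties \cite{M09,MT09}.

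For $G=SL(2n,\mathbb C)$ and $K=Sp(2n,\mathbb C)$ the known results are tests for smoothness. Hultman \cite{H12} characterized rational smoothness by the Bruhat graph. McGovern \cite{M11} characterized it by 17 patterns, proved it equivalent to smoothness, and factored the rank generating function recursively. Fang, Hamaker, and Troyka \cite{FHT} showed that these patterns may be read in the classical sense, which gives an exponential upper bound for the number of smooth closures. As far as I know, none of the three problems has been solved for this pair, and we solve them here. Our parameters are symplectic counterparts of the noncrossing inclusions of \cite{GR02} and the decorated Dyck paths of \cite{GL}. The use of Gram matrices as a slice to the closed orbit, and of the linear terms of the rank conditions on it, comes from \cite[\S4]{M11}. We will also need the quadratic terms.

\section{Preliminaries}
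Put $N=2n$ and $p'=N+1-p$. Give $V=\mathbb C^N$ the skew form with $\langle e_p,e_{p'}\rangle=1$ for $p\le n$ and $\langle e_p,e_q\rangle=0$ for $q\ne p'$, and let $K$ be its isometry group. There are finitely many $K$-orbits of complete flags $F$. The orbit of $F$ is determined by the ranks of the form on the products $F_i\times F_j$, and its closure consists of the flags for which none of these ranks is larger \cite{RS90}. Define a flag $F^*$ by $F^*_i=F_{N-i}^\perp$. The flags with $F=F^*$ form the unique closed orbit.

An \emph{interval} is a set of integers $I=[i,j]$ with $1\le i\le j\le N-1$. Its \emph{mirror} is $I^*=[N-j,N-i]$. We call $I$ \emph{left} if $i+j<N$, \emph{central} if $i+j=N$, and \emph{degenerate} if $i=j$. Set
$$r_F^+(I)=i-\dim(F_i\cap F^*_j),\qquad r_F^-(I)=i-\dim(F^*_i\cap F_j).$$
The first number is the rank of the form on $F_i\times F_{N-j}$. The second is its rank on $F_j\times F_{N-i}$ minus $j-i$, and also equals $r^+_{F^*}(I)$. Orbit closures are therefore defined by upper bounds on the functions $r^\pm$. Write $I^\pm$ for the condition $r^\pm(I)=0$, so that
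$$[i,j]^+\text{ means }F_i\subset F_j^*,\qquad [i,j]^-\text{ means }F^*_i\subset F_j.$$
From the description by ranks we get the following facts.
\begin{enumerate}
\item[(P1)] $r^\pm(I^*)=r^\pm(I)$, and $r^\pm(J)\le r^\pm(I)$ whenever $I\subset J$.
\item[(P2)] $r^\pm(I)$ is even if $I$ is central. In particular $[1,N-1]^\pm$ always holds.
\item[(P3)] For $1<a\le n$, the condition $[a-1,N-a]^\pm$ implies $[a,N-a]^\pm$, since a space orthogonal to one of its hyperplanes is isotropic.
\end{enumerate}

A \emph{shape} is a mirror-stable set $D$ of intervals, none containing another, which has a central member. That member is unique and will be written $[a,N-a]$. We order the members by left endpoints, or equivalently by right endpoints. The left members $[i,j]$ are those preceding the central one, so they satisfy $i+j\le N-2$. An interval is \emph{free} if it contains no member of $D$. Proper subintervals of members are free.

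Two members $[i,j]<[k,l]$ \emph{overlap} if $k<j$. Degenerate members are called \emph{neutral}. The central member is also called neutral if $a=1$ or if $D$ contains $[a-1,a-1]$ or $[a-1,a]$. A neutral member overlaps no other member.

A \emph{diagram} is a shape with a sign attached to each non-neutral member, such that mirror members have equal signs and overlapping members have equal signs. For a diagram $D$, let $X(D)$ be the variety of flags satisfying $I^\epsilon$ for each member $I$ of sign $\epsilon$, and both $I^+$ and $I^-$ for each neutral member $I$. For example, when $n=3$ the shape $\{[2,4]\}$ carries two diagrams. One requires $F_2$ to be isotropic and the other requires $F_4$ to be coisotropic.

Finally we set up the slice. Let $E$ be the standard flag, $U$ the group of lower unitriangular matrices, and $u\mapsto u^\dagger$ the adjoint for the form. The set $S=\{g\in U:g^\dagger=g\}$ is an affine space. Every $u\in U$ is uniquely $kg^{1/2}$ with $k\in U\cap K$ and $g\in S$, namely $g=u^\dagger u$. Thus for any orbit closure $X$ we have
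$$X\cap UE\cong(U\cap K)\times S_X,\qquad S_X=\{g\in S:g^{1/2}E\in X\},$$
where $\dim(U\cap K)=n^2$. If $F=g^{1/2}E$ then $F^*=g^{-1/2}E$. Hence $r_F^\pm[i,j]$ is the rank of the block of $g^{\pm1}$ lying in rows $>j$ and columns $\le i$. Write $g=1+x$ and let $x_{[i,j]}$ be the $(j+1,i)$ entry of $x$. Self-adjointness says that $x_{I^*}=\pm x_I$, with $x_I=0$ for central $I$. So the $x_I$ with $I$ left are coordinates on $S$.

\section{Main result}
We first show that the sign of a neutral member carries no information.

\begin{lemma}\label{neutral}
Let $D$ be a shape, and let $F$ satisfy at least one of $I^+,I^-$ for every $I\in D$. Then $F$ satisfies both conditions for every neutral $I$.
\end{lemma}

\begin{proof}
The two conditions coincide for a degenerate interval, and (P2) covers the central member when $a=1$. In the remaining case $F$ satisfies one of $[a-1,a]^\pm$. Exchanging $F$ and $F^*$ if necessary, we may assume that $F_{a-1}\subset F_a^*$. Then $[a,N-a]^+$ holds by (P1) and (P3). Also $F_a^*\subset F^*_{N-a+1}=F_{a-1}^\perp$, so $F_a^*$ is orthogonal to its hyperplane $F_{a-1}$. It is therefore isotropic, which is the condition $[a,N-a]^-$.
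\end{proof}

For an orbit closure $X$, let $D_X$ be the set of minimal intervals $I$ such that $I^+$ or $I^-$ holds on all of $X$. The next lemma is a version of the computation at the closed orbit in \cite[\S4]{M11}.

\begin{lemma}\label{tangent}
The set $D_X$ is a shape. The tangent space to $S_X$ at $1$ is spanned by the coordinate axes of the free left intervals. In particular, smooth orbit closures with the same shape have the same dimension.
\end{lemma}

\begin{proof}
By (P1), $D_X$ is mirror-stable. By (P2) there is a smallest central interval for which one of the two conditions holds on $X$. By (P1) and (P3) no condition holds for a proper subinterval of it, so it belongs to $D_X$.

If $I=[i,j]$ is not free, then the $(j+1,i)$ entry of $g$ or of $g^{-1}$ vanishes on $S_X$. Its linear term is $\pm x_I$, so $x_I$ vanishes on the tangent space.

Now let $x$ be a nonzero point on the axis of a left interval $I$, and let $F=(1+x)^{1/2}E$. The matrix $x$ has two nonzero entries, in different rows and columns, and $x^2=0$. Thus for every interval $J$
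\begin{equation}\label{axis}
r_F^+(J)=r_F^-(J)=\#\{I'\in\{I,I^*\}:J\subset I'\}.
\end{equation}
Suppose that $I$ is free, and let $r_X^\pm$ be the rank functions of the open orbit in $X$. If $J$ lies in $I$ or $I^*$, then $r_X^\pm(J)\ge r_X^\pm(I)\ge1$. If $J$ lies in both, then $r_X^\pm(J)\ge r_X^\pm(I\cap I^*)\ge2$ by (P2), because $I\cap I^*$ is central. Hence $F\in X$, and the whole axis lies in $S_X$.
\end{proof}

\begin{lemma}\label{quadratic}
Let $X$ be a smooth orbit closure and $J=[i,l]$ a left interval such that $J^+$ and $J^-$ both hold on $X$. Then there is no $k$ with $i\le k<l$ for which $[i,k]$ and $[k+1,l]$ are both free and non-central.
\end{lemma}

\begin{proof}
The $(l+1,i)$ entry of $g+g^{-1}=2+x^2-x^3+\cdots$ vanishes on $S_X$. Its quadratic part
$$Q=\sum_{k=i}^{l-1}x_{[i,k]}\,x_{[k+1,l]}$$
therefore vanishes on the tangent cone at $1$, which by smoothness is the tangent space. The mirror of $[i,k]$ ends at $N-i>l$, so it is not contained in $J$. Thus the coordinate $x_{[i,k]}$ appears only once in this sum. If both intervals were free and non-central, $Q$ would be nonzero on the tangent space by Lemma \ref{tangent}.
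\end{proof}

\begin{lemma}\label{tower}
For every diagram $D$, the variety $X(D)$ is a $K$-equivariant iterated projective bundle over $K/P$ for some parabolic subgroup $P$. In particular it is a smooth orbit closure.
\end{lemma}

\begin{proof}
The automorphism $F\mapsto F^*$ reverses all signs, so we may assume that the central member is neutral or has sign $+$. Give it the sign $+$ in either case. Working from right to left, give each degenerate left member the sign of the member following it. By (P1) and Lemma \ref{neutral}, $X(D)$ is defined by one condition for each left or central member, namely the one given by its sign.

Divide the list of these members into maximal runs $R_1,\ldots,R_m$ of constant sign. Let $b_s$ be the right endpoint of the first member of $R_s$, let $[l_s,c_s]$ be its last member, and put $b_0=c_0=0$. Thus $[l_m,c_m]=[a,N-a]$. For $s<m$ the member $[l_s,c_s]$ is nondegenerate and does not overlap the next one. Hence $l_s<c_s$ for $s<m$, and every $[i,j]\in R_s$ satisfies
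$$c_{s-1}\le i\le l_s,\qquad c_{s-1}<b_s\le j\le c_s.$$
Let $(A^s,B^s)$ be $(F,F^*)$ if $R_s$ has sign $+$, and $(F^*,F)$ otherwise. The defining conditions become $A^s_i\subset B^s_j$ for $[i,j]\in R_s$. Put $G_0=0$, and put $G_s=B^s_{c_s}=A^{s+1}_{c_s}$ for $0<s<m$. On $X(D)$ we have $G_{s-1}\subset A^s_{l_s}\subset G_s$ for these $s$, and $F_a$ is isotropic. We choose a point of $X(D)$ in four steps.

\emph{Step 1.} Choose the isotropic partial flag
$$G_1\subset\cdots\subset G_{m-1}=F_{c_{m-1}}\subset F_{c_{m-1}+1}\subset\cdots\subset F_a.$$
These flags form a variety $K/P$. The choice also determines $B^m_{c_m}=F_a^\perp$.

\emph{Step 2.} For $s<m$ and $i=c_{s-1}+1,\ldots,l_s$, choose $A^s_i$ with $A^s_{i-1}\subset A^s_i\subset G_s$. Each choice is a projective bundle.

\emph{Step 3.} For $s\le m$ and $j=c_s-1,\ldots,b_s$ in decreasing order, choose $B^s_j$ with
$$A^s_{k(j)}\subset B^s_j\subset B^s_{j+1}.$$
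Here $k(j)$ is the largest left endpoint of a member of $R_s$ whose right endpoint is at most $j$. Since $k(j)\le k(j+1)$, the inclusion $A^s_{k(j)}\subset B^s_{j+1}$ already holds. Since $k(j)\le j$, it is proper. So each choice is again a projective bundle. All the defining conditions are now satisfied.

\emph{Step 4.} We check that the chosen spaces fit into one flag. They form chains $C_s=(A^s_k)_{b_{s-1}\le k\le l_s}$ for $1\le s\le m$, together with $C_{m+1}=(F^*_k)_{b_m\le k\le N-a}$. For $s<m$ the top of $C_s$ lies properly in the bottom of $C_{s+2}$, because
$$A^s_{l_s}\subsetneq G_s\subsetneq B^{s+1}_{b_{s+1}}.$$
Hence $C_m,C_{m-2},\ldots$ form a partial flag ending in $F_a$, and $C_{m+1},C_{m-1},\ldots$ form one ending in $F_a^\perp$. The first of these and the perpendicular of the second make up a single partial flag. Let $F$ be any complete flag refining it. This last choice is an iterated projective bundle.

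Every flag in $X(D)$ arises once in this way, and the choices can be read off from it. So $X(D)$ is the tower just described. It is closed, irreducible, and $K$-stable, hence an orbit closure.
\end{proof}

These lemmas give the classification.

\begin{theorem}\label{main}
The map $D\mapsto X(D)$ is a bijection from the set of diagrams onto the set of smooth $K$-orbit closures. Every smooth orbit closure is thus defined by inclusions among the spaces $F_i$ and $F_j^\perp$, and is an iterated projective bundle over a variety of partial isotropic flags.
\end{theorem}

\begin{proof}
We first show that $X=X(D)$ has the same shape as $D$. An interval that is not free for $D$ is not free for $D_X$. If a left interval $I$ is free for $D$, then the flag in \eqref{axis} lies in $X(D)$ and violates both $I^+$ and $I^-$, so $I$ is free for $D_X$. The two shapes therefore have the same free non-central intervals. In any shape, a central interval $[b,N-b]$ is free exactly when $b>1$ and $[b-1,N-b]$ is free. So the two shapes have the same free intervals, and they coincide.

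Now let $X$ be any smooth orbit closure. We apply Lemma \ref{quadratic} three times.

(a) Suppose that both conditions hold on $X$ for a nondegenerate left member $[i,j]$ of $D_X$. The intervals $[i,i]$ and $[i+1,j]$ are free, and they are non-central since $i+j\le N-2$. This contradicts the lemma.

(b) Suppose that both conditions hold for the central member, with $1<a<n$. Then both hold for the left interval $[a-1,N-a]$. The interval $[a+1,N-a]$ is free and non-central, and $[a-1,a]$ is non-central, so $[a-1,a]$ is not free. As $[a,a]$ is free, $D_X$ contains $[a-1,a-1]$ or $[a-1,a]$. Thus the central member is neutral.

By (a), (b), and (P1), exactly one condition holds on $X$ for each non-neutral member. This gives these members signs, and mirror members receive equal signs.

(c) Suppose that two overlapping members have opposite signs. Then this happens for two consecutive members $[i,j]<[k,l]$, and by symmetry we may assume that $[k,l]$ is left or central. Both conditions hold for the left interval $[i,l]$. Since $k<j$, the intervals $[i,k]$ and $[k+1,l]$ are proper subintervals of members, hence free. The first is left, and the second is non-central because $k+l\ne N-1$. This again contradicts the lemma.

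The signs therefore make $D_X$ a diagram $D$, and $X\subset X(D)$ by Lemma \ref{neutral}. Both are smooth orbit closures with the same shape, so they are equal by Lemma \ref{tangent}. This proves surjectivity. For injectivity, $X(D)$ determines the shape of $D$ by the first paragraph, and it determines the signs by (a) and (b).
\end{proof}

\section{Cohomology rings}
Let $\xi_k$ be the first Chern class of $F_k/F_{k-1}$. The monic Chern polynomials of $F_i$ and of $F_i^*\cong(V/F_{N-i})^\vee$ are
$$\phi_i=\prod_{k\le i}(T+\xi_k),\qquad \phi_i^*=\prod_{k>N-i}(T-\xi_k).$$
To impose that one monic polynomial divide another means to set the coefficients of the remainder equal to zero. Write $(k)_q=1+q+\cdots+q^{k-1}$ and $(k)_q!=(1)_q\cdots(k)_q$. The following is the analogue of the presentation in \cite{GR02}.

\begin{theorem}\label{ring}
The ring $H^*(X(D),\mathbb Z)$ is the quotient of $\mathbb Z[\xi_1,\ldots,\xi_N]$ by the relations
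\begin{enumerate}
\item[(i)] $\phi_N=T^N$;
\item[(ii)] $\phi_i\mid\phi_j^*$ for each condition $[i,j]^+$ defining $X(D)$;
\item[(iii)] $\phi^*_i\mid\phi_j$ for each condition $[i,j]^-$ defining $X(D)$.
\end{enumerate}
Its Poincar\'e polynomial, with $q$ in degree $2$, is $\prod_{i=1}^n(2i)_q\,(f_i+1)_q$, where $f_i$ is the number of free left intervals with left endpoint $i$.
\end{theorem}

\begin{proof}
Let $R$ be the quotient ring. The relations hold in cohomology by the Whitney formula, so there is a homomorphism $R\to H^*(X(D),\mathbb Z)$. The substitution $\xi_k\mapsto-\xi_{k'}$ exchanges $\phi$ and $\phi^*$, so we may use the signs and notation of Lemma \ref{tower}.

For a monic polynomial $\phi$ of degree $d$ put $\bar\phi(T)=(-1)^d\phi(-T)$. In $R[T]$ we have
\begin{equation}\label{perp}
\bar\phi_i\,\phi^*_{N-i}=T^N.
\end{equation}
Every inclusion used in the tower is a composite of inclusions within $F$, inclusions within $F^*$, and defining conditions. The corresponding divisibilities therefore hold in $R[T]$. In particular the polynomials of the spaces in Step 1 divide one another in turn, and $\phi_a\bar\phi_a$ divides $T^N$ by \eqref{perp}.

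By Borel's presentation \cite{B53}, $H^*(K/P,\mathbb Z)$ is generated by the Chern classes of the successive quotients of the isotropic flag. The only relation is $\phi\bar\phi\mid T^N$, where $\phi$ is the product of their Chern polynomials. So the pullback from $K/P$ factors through a homomorphism $H^*(K/P,\mathbb Z)\to R$. We enlarge its image one projective bundle at a time.

Each bundle chooses a line or a hyperplane in a quotient $B/A$ of rank $d$, where $A$ and $B$ are earlier spaces or their perpendiculars. By \eqref{perp} and division of monic polynomials, the polynomial of $B/A$ has its coefficients in the subring already built. It has a factor $T\pm\xi_k$ corresponding to the new choice. So $\xi_k$ satisfies a monic equation of degree $d$ over that subring, and adjoining it gives a ring spanned over the old one by $1,\xi_k,\ldots,\xi_k^{d-1}$.

At the end the subring contains the coefficients of every $\phi_i$, so it is $R$. Thus $R$ is spanned over $\mathbb Z$ by the products of these powers with a basis of $H^*(K/P,\mathbb Z)$. By the projective bundle formula these products map to a basis of $H^*(X(D),\mathbb Z)$. Hence the homomorphism is an isomorphism.

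We turn to the Poincar\'e polynomial. For $i\le a$ we have $f_i=h(i)-i$, where $h(i)$ is the least right endpoint of a member with left endpoint at least $i$. For $a<i\le n$ we have $f_i=N-2i$. Put $d_s=c_s-c_{s-1}$. Steps 1 and 2 contribute
$$\frac{\prod_{i\le a}(N-2i+2)_q}{\prod_{s<m}(d_s)_q!}\qquad\text{and}\qquad\prod_{s<m}\frac{(d_s)_q!}{(c_s-l_s)_q!}.$$
For Step 3, fix $G_{s-1}\subset B^s_{c_s}$ and consider all pairs of chains $(A^s_i),(B^s_j)$ between them that satisfy the conditions of $R_s$. We may choose the $A^s_i$ first, as above. Or we may choose the $B_j^s$ first, and then each $A^s_i$ inside $B^s_{h(i)}$. Comparing the two counts shows that run $s$ contributes
$$\frac{(c_s-l_s)_q!}{(b_s-c_{s-1})_q!}\prod_{c_{s-1}<i\le l_s}(f_i+1)_q$$
to Step 3. Step 4 contributes $(b_1)_q!\prod_{s<m}(b_{s+1}-l_s)_q!$. Since $h(i)=b_{s+1}$ for $l_s<i\le c_s$ and $s<m$, the product of all the contributions is
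$$(N-2a)_q!\prod_{i\le a}(N-2i+2)_q\,(f_i+1)_q,$$
which is the stated polynomial.
\end{proof}

\section{The number of smooth closures}
Let $s_n$ be the number of smooth $Sp_{2n}$-orbit closures. By \cite{M11} this is also the number of fixed-point-free involutions in $S_{2n}$ that avoid McGovern's 17 patterns. Put $\Delta=\sqrt{1-4z}$ and
$$H=\frac{z\Delta}{(1-z)\Delta-z}=\sum_{n\ge1}p_nz^n=z+2z^2+6z^3+22z^4+88z^5+\cdots.$$
This is Haiman's series: $p_n$ is the number of smooth Schubert varieties for $SL_n$ \cite{BB07}.

\begin{theorem}\label{count}
We have
$$\sum_{n\ge1}s_nz^n=\frac{z^2}{1-z}+\frac{1-5z+11z^2-4z^3}{(1-z)(1-4z)}\,H.$$
Let $\rho$ be the real root of $1-6z+8z^2-4z^3$. Then $s_n$ is asymptotic to a constant multiple of $\rho^{-n}$, where $\rho^{-1}\approx4.383$, and $s_n/p_n$ tends to $(1+3\rho)(1-\rho)/\rho\approx5.70$.
\end{theorem}

\begin{proof}
By Theorem \ref{main} we must count diagrams. A \emph{cluster} is a maximal sequence of nondegenerate members $[i_1,j_1]<\cdots<[i_t,j_t]$ in which each overlaps the next. Its \emph{span} is $[i_1,j_t]$. Signs are constant on clusters, and the spans of distinct clusters share at most an endpoint.

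Passing to the intervals $[i_{k+1},j_k-1]$, for $1\le k<t$, identifies the possible clusters with span $[u,u+\ell]$ with the antichains of subintervals of $[u+1,u+\ell-2]$. Their number is the Catalan number $\frac1\ell\binom{2\ell-2}{\ell-1}$. So signed clusters, weighted by $z^\ell$, have generating function $1-\Delta$.

A cluster containing the central member has span $[n-\ell,n+\ell]$. It corresponds in the same way to a symmetric antichain of even size on $2\ell-2$ points. The left half of such an antichain is an arbitrary antichain of intervals $[p,q]$ with $1\le p\le q$ and $p+q\le2\ell-2$. These intervals form the root poset of type $B_{\ell-1}$, which has $\binom{2\ell-2}{\ell-1}$ antichains \cite{A98}. So unsigned central clusters, weighted by $z^\ell$, have generating function $z/\Delta$.

Let $b$ be the left end of the span of the central cluster, or put $b=n$ if the central member is degenerate. The segment from $0$ to $b$ is tiled by spans of signed clusters and by the remaining unit steps, which we call \emph{gaps}. The first tile is a gap. A degenerate left member may be placed, or not, at each point between two gaps, and nowhere else. Let $L$ count these decorated tilings with weight $z^b$, and let $L_0$ count those ending in a gap. Removing the last tile gives
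$$L-L_0=(1-\Delta)L,\qquad L_0=z+z(L+L_0).$$
Hence $L_0=H$ and $L=H/\Delta$.

If the central member is $[n,n]$, the last tile must be a gap, so these diagrams contribute $H$. The others contribute $2zL/\Delta$, except that we have counted twice those whose central member is neutral. In these the central cluster is a single interval, with generating function $z/(1-z)$. The three exclusive cases $a=1$, $[a-1,a-1]\in D$, and $[a-1,a]\in D$ give tilings counted by $z$, $zH$, and $2zL$. The total is
$$H+\frac{2zH}{1-4z}-\frac z{1-z}\,(z+zH+2zL).$$
Substituting $zL=(1-z)H-z$ gives the formula.

Finally,
$$H=\frac{z\Delta\,((1-z)\Delta+z)}{1-6z+8z^2-4z^3}.$$
The cubic has one real root $\rho\approx0.2282$, and its other roots have modulus greater than $1$. So the only singularity of $H$ in $|z|<1/4$ is a simple pole at $\rho$. The rational factor multiplying $H$ in the theorem is regular in that disc and takes the value $(1+3\rho)(1-\rho)/\rho$ at $\rho$. The asymptotic statements follow.
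\end{proof}

The first values are as follows.
\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$n$&1&2&3&4&5&6&7\\ \hline
orbits&1&3&15&105&945&10395&135135\\ \hline
smooth closures&1&3&14&68&320&1472&6682\\ \hline
\end{tabular}
\end{center}
\medskip
Our proofs do not use the pattern criterion, so it provides an independent check. For $n=3$ it excludes only $351624$. For $n=4$ it excludes the 21 involutions containing that pattern and the 16 patterns of length 8, leaving $105-37=68$.

\end{document}
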